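\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\bz}{{\boldsymbol\zeta}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\title[The error term for torsion orbits]{The error term for Galois orbits of torsion points near a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

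\begin{document}

\begin{abstract}
Dimitrov and Habegger showed that for an essentially atoral Laurent polynomial $P$ the mean of $\log|P|$ over the Galois orbit of a torsion point is $m(P)+O(\delta^{-\kappa})$. Here $\delta$ is the norm of the shortest multiplicative relation of the point and $\kappa>0$ is small. We prove that the error is at most $\delta^{-1+(\log 2+o(1))/\log\log\delta}$ and that the constant $\log 2$ is optimal. For rational $P$ we give a smaller bound, again of optimal shape. Convergence persists for Galois subgroups of index up to $\delta^{1-\epsilon}$ and arbitrary conductor. In two variables we remove the atoral hypothesis for all points of order at least $\delta^{2+\epsilon}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $\bz$ be a point of finite order $N$ in $\Gm^d=(\C^\times)^d$. How well its Galois orbit fills the compact torus $\T=(S^1)^d$ is governed by
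\[
\delta=\delta(\bz)=\min\{|n| : n\in\Z^d\setminus\{0\},\ \bz^n=1\},
\]
where $|\cdot|$ is the maximum-norm. Let $P\ne0$ be a Laurent polynomial in $d$ variables with coefficients in $\Qbar\subset\C$. When $\delta$ is large, no conjugate of $\bz$ is a zero of $P$, by a theorem of Laurent~\cite{Laurent}. We study the difference
\[
\Delta(P,\bz)=\frac1{\varphi(N)}\sum_{\sigma\in(\Z/N\Z)^\times}\log|P(\bz^\sigma)|-m(P),
\]
in which the Mahler measure $m(P)$ is the Haar mean of $\log|P|$ on $\T$.

Write $Z(P)$ for the set of zeros of $P$ in $\T$. Following Dimitrov and Habegger~\cite{DH}, we say that $P$ is \emph{essentially atoral} if every component of codimension $1$ of the Zariski closure of $Z(P)$ is a torsion coset, \textit{i.e.}, a torsion translate of a subtorus. For such $P$ their Theorem~1.1 gives $\Delta(P,\bz)\ll_P\delta^{-\kappa}$. The exponent $\kappa>0$ comes out of an induction and depends on $d$ and on the number of terms of $P$. Our first result shows that every $\kappa<1$ is admissible, and it controls the remaining factor.

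\begin{thm}\label{thm:main}
Let $P\in\Qbar[X_1^{\pm1},\ldots,X_d^{\pm1}]\setminus\{0\}$ be essentially atoral. The following hold as $\delta=\delta(\bz)\to\infty$.
\begin{enumerate}
\item[(i)] We have
\[
|\Delta(P,\bz)|\le\frac1\delta\exp\left((\log2+o(1))\frac{\log\delta}{\log\log\delta}\right).
\]
\item[(ii)] Suppose that $P$ has rational coefficients, or that no component of the hypersurface $P=0$ is a torsion coset. Then there is $\kappa=\kappa(P)>0$ with
\[
\Delta(P,\bz)\ll_P\frac1\delta\exp\left((\log\delta)^{1-\kappa}\right).
\]
\end{enumerate}
\end{thm}

One might expect the true error to be $\delta^{-1}$ times a power of $\log\delta$. This fails even for integer polynomials with just two zeros on $\T$.

\begin{thm}\label{thm:sharp}
Both parts of Theorem~\ref{thm:main} are optimal in the following sense.
\begin{enumerate}
\item[(i)] For $d\ge1$ and $P=X_1-e^{2\pi\sqrt{-1}/5}$, equality holds in Theorem~\ref{thm:main}(i) along a sequence with $\delta\to\infty$.
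\item[(ii)] For $d\ge2$ and $\kappa>0$ there are an essentially atoral $P$ with integer coefficients and no torsion coset component, and a sequence with $\delta\to\infty$, such that $|\Delta(P,\bz)|\ge\delta^{-1}\exp((\log\delta)^{1-\kappa})$.
\end{enumerate}
\end{thm}

Corollary~8.9~\cite{DH} also treats orbits under a subgroup of $(\Z/N\Z)^\times$. It gives convergence when both the index and the conductor are below a small power of $\delta$. We drop the condition on the conductor and reach the optimal exponent for the index.

\begin{thm}\label{thm:thin}
Let $P$ be as in Theorem~\ref{thm:main} and let $\epsilon\in(0,1)$. There is $\kappa>0$ such that, for $\delta$ large and every subgroup $G\subset(\Z/N\Z)^\times$ of index at most $\delta^{1-\epsilon}$,
\[
\frac1{\#G}\sum_{\sigma\in G}\log|P(\bz^\sigma)|=m(P)+O_{P,\epsilon}(\delta^{-\kappa}).
\]
\end{thm}

We cannot take $\epsilon=0$. Let $P=X_1-2$, let the first coordinate of $\bz$ be $e^{2\pi\sqrt{-1}/\delta}$, and let $G$ be the stabilizer of this coordinate. The index is $\varphi(\delta)$, and the mean tends to $0$ whereas $m(P)=\log2$.

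\subsection{Polynomials that are not atoral}

Conjecture~1.3~\cite{DH} predicts a power saving for every $P$. It holds for $d=1$ by work of M.~Baker, Ih, and Rumely~\cite{BIR}. To state our contribution we put $\be(x)=(e^{2\pi\sqrt{-1}x_1},\ldots,e^{2\pi\sqrt{-1}x_d})$ and
\[
D(\bz)=\min\{|b| : b\in\Z^d\setminus\{0\},\ \be(b/N)\text{ is a power of }\bz\}.
\]
Minkowski's Theorem gives $\delta(\bz)\le N^{1/d}$ and $D(\bz)\le N^{1-1/d}$.

\begin{thm}\label{thm:toral}
Let $P\in\Qbar[X_1^{\pm1},\ldots,X_d^{\pm1}]\setminus\{0\}$. If $d\ge3$, suppose that every component of the hypersurface $P=0$ has finite stabilizer in $\Gm^d$. For $\epsilon>0$ and $\delta$ large we have
\[
\Delta(P,\bz)\ll_{P,\epsilon}\delta^{-1+\epsilon}+D(\bz)^2N^{-1+\epsilon}.
\]
\end{thm}

For $d=2$ the lattices that define $D(\bz)$ and $\delta(\bz)$ differ by a rotation through a right angle. So $D(\bz)=\delta(\bz)\le N^{1/2}$, and we obtain the conjecture in the following range.

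\begin{corol}\label{cor:plane}
Let $P\in\Qbar[X_1^{\pm1},X_2^{\pm1}]\setminus\{0\}$ and $\epsilon\in(0,1/4)$. If $\delta$ is large and $\delta\le N^{1/2-\epsilon}$, then $\Delta(P,\bz)\ll_{P,\epsilon}\delta^{-2\epsilon}$.
\end{corol}

This applies to $X_1+X_1^{-1}+X_2+X_2^{-1}-3$, the test case singled out in~\cite{DH}. If $P$ has integer coefficients and $m(P)>0$, then $P(\bz)$ is not a unit for these $\bz$, in accordance with Ih's Conjecture.

We do not prove Conjecture~1.3~\cite{DH} in full. For $d=2$ the range $N^{1/2-\epsilon}<\delta\le N^{1/2}$, which is the typical one, remains open.

\subsection{Overview of the proof}

We cut off $\log|P|$ at a negative power of $\delta$ and estimate the two resulting pieces by unrelated methods.

\medskip
{\bf The truncated average (Section~\ref{sec:trunc}).}
M\"obius inversion expresses this average through averages over closed subgroups of $\T$. If $Z(P)$ has codimension at least $2$, the latter converge with an exponent greater than $1$. A lattice argument shows that few of the subgroups matter.

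\medskip
{\bf Small values (Section~\ref{sec:small}).}
As in the work of Duke~\cite{Duke}, Habegger~\cite{HabGauss}, and Dimitrov--Habegger~\cite{DH}, we restrict $P$ to cosets of a one-parameter subgroup. From the last two papers we take the reflection of roots in the unit circle and the appeal to a theorem of Bombieri, Masser, and Zannier. Our polynomial $P_a$ is a version of $\widehat P$ in Section~7.2~\cite{DH}. The gain has two sources. We estimate the roots on all conjugate cosets at once, which makes the bound linear in the number of cosets. Also, our induction on $d$ meets only finitely many polynomials, so no power of $\delta$ is lost along the way.

\medskip
{\bf Roots on the unit circle (Section~\ref{sec:toral}).}
Here we use an interpolation determinant in the manner of Laurent, Mignotte, and Nesterenko~\cite{LMN}. It is needed for only $N^\epsilon$ conjugates, thanks to Habegger's counting theorem~\cite{HabDef}. That this theorem combines with Ax's Theorem in such problems was pointed out by Dimitrov~\cite{Dim}.

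\medskip
Section~\ref{sec:end} assembles the upper bounds. Theorem~\ref{thm:sharp} is proved in the appendix, where part (i) rests on a construction of Vaughan~\cite{Vaughan}.

\subsection{Final remarks}

For averages over finite subgroups, convergence is due to Lind, Schmidt, and Verbitskiy~\cite{LSV} in the atoral case, and to Dimitrov~\cite{Dim} for the full $N$-torsion and any integer polynomial. Lin~\cite{Lin} extended the theorem of Dimitrov and Habegger to averages over polytopes, and Gualdi and Sombra~\cite{GS} applied it to heights of complete intersections. Cheng~\cite{Cheng} recently bounded the number of very small conjugates of symmetric sums of five roots of unity. Assuming a uniform $abc$ conjecture, the same paper gives a subexponential lower bound for sums of a fixed number of distinct roots of unity of prime order.

\section{Notation and preliminaries}\label{sec:notation}

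We identify $\T$ with $\R^d/\Z^d$ through $\be$ and measure distances with the maximum-norm. Integrals without a named measure refer to the Haar probability measure $\vol$. The Galois orbit of $\bz$ is $\cO$, and $\nu_\bz$ is the uniform probability measure on it. We write $h$ for the absolute logarithmic Weil height, $\mu$ for the M\"obius function, and $\omega(n)$ for the number of primes dividing $n$. Implicit constants may depend on $d$, $P$, and $\epsilon$, and $\delta$ is always large in terms of these.

For $r\in(0,1/2]$ we set
\[
f_r=\log\max\{r,|P|\}\quad\text{and}\quad
\tau(P,\bz,r)=\frac1{\varphi(N)}\sum_{x\in\cO}\log^+\frac r{|P(x)|}.
\]

We need two facts from real algebraic geometry. The first is {\L}ojasiewicz's Inequality, Corollary~2.6.7~\cite{BCR}. It provides $c_0=c_0(P)\in(0,1]$ with
\begin{equation}\label{eq:loj}
\min\{1,\dist(x,Z(P))\}\ll|P(x)|^{c_0}\quad\text{for all }x\in\T.
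\end{equation}
The second is Wongkew's Theorem~\cite{Wongkew}. Let $0<\rho\le R$. The part of a real algebraic set of dimension at most $m$ that lies in a ball of radius $R$ can be covered by $O((R/\rho)^m)$ balls of radius $\rho$. The constant depends only on the ambient dimension and on the degrees of the equations. We use this on $\T$ by means of finitely many bi-Lipschitz charts with coordinates $\tan\pi x_i$ or $\cot\pi x_i$. If $P$ is not a monomial, it applies to the level sets $\{|P|=t\}$ with $m=d-1$, uniformly in $t\ge0$.

Together these facts give $\vol\{|P|<t\}\ll t^{c_0}$, and hence
\begin{equation}\label{eq:haar}
0\le\int f_r-m(P)\ll r^{c_0}.
\end{equation}
Therefore
\begin{equation}\label{eq:split}
\Delta(P,\bz)=\left(\int f_r\,d\nu_\bz-\int f_r\right)-\tau(P,\bz,r)+O(r^{c_0}).
\end{equation}

The supremum of $|f_r|$ and the Lipschitz constant of $f_r$ are $O(1/r)$. Convolution with the Fej\'er kernel thus shows, for probability measures $\nu,\nu'$ on $\T$ and $L\ge2$, that
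\begin{equation}\label{eq:fejer}
\int f_r\,d\nu-\int f_r\,d\nu'\ll\frac1r\Biggl(\frac{\log L}L+\sum_{0<|n|\le L}|\widehat\nu(n)-\widehat{\nu'}(n)|\Biggr).
\end{equation}

Given $P$ with algebraic coefficients, we fix a non-zero multiple $\cP$ of $P$ that has integer coefficients and satisfies $\cP(X^{-1})=\cP(X)$. By Laurent's Theorem $\cP$ has no zero in $\cO$. The product of its values on $\cO$ is a non-zero integer, and $|\cP|\ll|P|\ll1$ on $\T$. So
\begin{equation}\label{eq:liouville}
\sum_{x\in\cO}\bigl|\log|P(x)|\bigr|\ll\varphi(N).
\end{equation}

\section{The truncated average}\label{sec:trunc}

In this section $P\ne0$ may have complex coefficients.

\subsection{Closed subgroups}

For a proper closed subgroup $H$ of $\T$, let $\nu_H$ be its Haar probability measure. Let $\delta(H)$ be the least norm of a non-zero $n\in\Z^d$ with $x^n=1$ for all $x\in H$.

\begin{lemma}\label{lem:subgroup}
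The estimate
\[
\int f_r\,d\nu_H-\int f_r\ll\frac{\log(1/r)}{\delta(H)}\left(r^\gamma+\delta(H)^{-\gamma}\right)
\]
holds with $\gamma=0$. If $\dim Z(P)\le d-2$, it holds with $\gamma=c_0/2$.
\end{lemma}

\begin{proof}
We may assume that $P$ is not a monomial and that $\delta(H)$ is large. The preimage of $H$ in $\R^d$ consists of the vectors that pair integrally with the annihilator of $H$. The first minimum of a lattice times the covering radius of its dual is bounded in terms of the rank~\cite{Ban}. So every point of $\T$ is within $\rho=C_d/\delta(H)$ of $H$, with $C_d$ depending only on $d$.

Let $S$ be a Borel set and $S^\rho$ its closed $\rho$-neighborhood. Every translate of $S^\rho$ contains a translate of $S$ by an element of $H$. Averaging over all translates gives $\nu_H(S)\le\vol(S^\rho)$. We apply this to $S_t=\{|P|>t\}$ and to its complement, and obtain
\begin{equation}\label{eq:level}
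|\nu_H(S_t)-\vol(S_t)|\le\vol\bigl(\{|P|=t\}^\rho\bigr)\ll\rho
\end{equation}
by Wongkew's Theorem. As $f_r=\log r+\int_r^{\infty}1_{S_t}\,dt/t$ and $S_t$ is empty for large $t$, the case $\gamma=0$ follows.

Now suppose $\dim Z(P)\le d-2$ and put $s=\max\{r,\delta(H)^{-1/2}\}$. By the first case we may assume that $s$ is small. Fix a smooth $\psi:[0,\infty)\to[0,1]$ that is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Then $f_r=\log r+g_1+g_2$ with
\[
g_1=\int_0^{|P|/s}\psi(t)\frac{dt}t\quad\text{and}\quad
g_2=\int_r^{2s}(1-\psi(t/s))1_{S_t}\frac{dt}t.
\]
The function $z\mapsto\int_0^{|z|}\psi(t)\,dt/t$ is smooth on $\C$ and its derivatives of positive order are bounded. So the derivatives of $g_1$ of order $j=2d+4$ are $O(s^{-j})$, and $\widehat{g_1}(n)\ll(s|n|)^{-j}$. Summing over $|n|\ge\delta(H)$, we see that $g_1$ contributes $O(\delta(H)^{-2})$.

For $t\le2s$ the set $\{|P|=t\}$ lies within $O(R)$ of $Z(P)$, where $R=s^{c_0}\ge\rho$, by \eqref{eq:loj}. By Wongkew's Theorem for $Z(P)$, it is covered by $O(R^{2-d})$ balls of radius $R$. We apply the theorem again inside each ball. The volume in \eqref{eq:level} is then $\ll R^{2-d}R^{d-1}\rho=R\rho$. So $g_2$ contributes $O(\log(1/r)s^{c_0}\rho)$, which is as required.
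\end{proof}

\subsection{A sum over divisors}

\begin{lemma}\label{lem:divisors}
Let $\Lambda\subset\Z^d$ be a subgroup whose non-zero elements have norm at least $\delta\ge3$. Let $N'\le\delta^C$ be a positive integer and $\gamma\in(0,1]$. For each squarefree $q\mid N'$ let $n_q\in\Z^d\setminus\{0\}$ satisfy $qn_q\in\Lambda$. Then
\[
\sum_q\frac1{q|n_q|^{1+\gamma}}\ll_{C,d,\gamma}\frac1\delta\exp\left((\log\delta)^{1-\gamma/(9d)}\right).
\]
\end{lemma}

\begin{proof}
We begin with a packing estimate. Let $B\ge1$ and $B_1=(3dB)^d$. Take independent vectors in $\Lambda$ of norm at most $B\delta$, with real span $V$. They generate a subgroup of index at most $B_1$ in $\Lambda\cap V$, because the cosets have $\delta$-separated representatives of norm at most $dB\delta$. The same holds with $\Z^d$ and $1$ in place of $\Lambda$ and $\delta$.

Put $B(q)=\max\{|n_q|,q|n_q|/\delta\}$. Since $q|n_q|\ge\delta$, the term of index $q$ is at most $\delta^{-1}B(q)^{-\gamma}$. We now count the $q$ with $B(q)\le B$.

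Let $V$ be the span of the corresponding $n_q$, and select a basis $n_{q_1},\ldots,n_{q_l}$ from among them. Let $I$ be the index in $\Z^d\cap V$ of the group generated by the $n_{q_i}$. Let $J$ be the index in $\Lambda\cap V$ of the group generated by the $q_in_{q_i}$. Given $q$ with $B(q)\le B$, write $n_q=\sum_ix_in_{q_i}$ and choose $i$ with $x_i\ne0$. If we exchange $q_i$ for $q$, the two indices become $I'=I|x_i|$ and $J'=J|x_i|q/q_i$. Thus
\[
\frac q{q_i}=\frac{IJ'}{I'J}\quad\text{with}\quad I,J,I',J'\le B_1.
\]
In lowest terms, the numerator and denominator of $q/q_i$ are therefore squarefree divisors of $N'$ not exceeding $B_1^2$.

Set $\beta=\gamma/(8d)$ and $\Pi=\prod_{p\mid N'}(1+p^{-\beta})$. There are at most $B_1^{2\beta}\Pi$ such divisors. So the number of $q$ with $B(q)\le B$ is $\ll B^{\gamma/2}\Pi^2$. Splitting into dyadic ranges of $B(q)$ bounds the sum by $O(\Pi^2/\delta)$. Finally, $\log\Pi\le\sum_{j\le\omega(N')}j^{-\beta}\ll(\log\delta)^{1-\beta}$.
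\end{proof}

\subsection{Galois orbits}

\begin{propo}\label{prop:trunc}
Let $A\ge1$ and $r=\delta^{-A}$. Then
\[
\int f_r\,d\nu_\bz-\int f_r\ll_A\delta^{-1+\epsilon}.
\]
If $\dim Z(P)\le d-2$, the right-hand side may be replaced by $\delta^{-1}\exp((\log\delta)^{1-\kappa})$ with $\kappa=\kappa(P)>0$.
\end{propo}

\begin{proof}
As $N$ is not bounded in terms of $\delta$, we first pass to a quotient of $\T$. Let $L=\delta^{A+2}$. Consider the $n\in\Z^d$ with $|n|\le L$ and $\ord(\bz^n)\le L^{2d+2}$, and let $\Gamma$ be the intersection of $\Z^d$ with their real span. Let $\T'\subset\T$ be the annihilator of $\Gamma$, and let $\nu'$ be the convolution of $\nu_\bz$ with the Haar measure of $\T'$.

The Fourier coefficients of $\nu'$ agree with those of $\nu_\bz$ on $\Gamma$ and vanish elsewhere. We have $\widehat{\nu_\bz}(n)=\mu(o)/\varphi(o)$ with $o=\ord(\bz^n)$. This is $O(L^{-d-1})$ if $|n|\le L$ and $n\notin\Gamma$. By \eqref{eq:fejer}, replacing $\nu_\bz$ by $\nu'$ costs $O(1/\delta)$. If $\Gamma=\{0\}$, then $\nu'=\vol$ and we are done.

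Otherwise let $\Lambda=\{n:\bz^n=1\}$. The order of $\bz$ modulo $\T'$ is $N'=[\Gamma:\Gamma\cap\Lambda]$. The group $\Gamma\cap\Lambda$ contains a basis of the span of $\Gamma$ consisting of vectors of norm at most $L^{2d+3}$. So $N'\le\delta^C$ with $C=C(A,d)$, by the packing estimate. M\"obius inversion yields
\[
\nu'=\frac{N'}{\varphi(N')}\sum_{q\mid N'}\frac{\mu(q)}q\,\nu_{H_q},
\]
where $H_q$ is generated by $\T'$ and $\bz^q$. Let $n_q$ be a shortest non-zero vector in the annihilator of $H_q$. Then $qn_q\in\Lambda$, and so $q|n_q|\ge\delta$. Lemma~\ref{lem:subgroup} gives
\[
\int f_r\,d\nu'-\int f_r\ll_A(\log\delta)^2\sum_{q\mid N'}\frac{\mu(q)^2}{q|n_q|}\left(r^\gamma+|n_q|^{-\gamma}\right).
\]
The sum has $2^{\omega(N')}=\delta^{o(1)}$ terms, so $\gamma=0$ gives the first claim. For $\gamma>0$ the terms with $r^\gamma$ add up to $O(1/\delta)$, and Lemma~\ref{lem:divisors} bounds the others.
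\end{proof}

\section{Small values}\label{sec:small}

From now on $P\ne0$ has algebraic coefficients and at most $k$ terms, where $k\ge2$.

\subsection{Restriction to a one-parameter subgroup}

The vectors $w\in\R^d$ for which $\be(w)$ is a power of $\bz$ form a lattice containing $\Z^d$ with index $N$. We write a shortest non-zero one as $a/M$, with $a\in\Z^d$ primitive and $M\ge1$ an integer. The subtorus $T_a=\{z^a:z\in\C^\times\}$ contains exactly $M$ powers of $\bz$. So $E=N/M$ is the order of $\bz$ modulo $T_a$, and
\[
D=D(\bz)=E|a|\le N^{1-1/d}.
\]
As $\delta\le N^{1/d}$, we have
\begin{equation}\label{eq:Dsmall}
\frac{D(\log N)^3}{\varphi(N)}\ll\frac{(\log N)^4}{N^{1/d}}\ll\frac{(\log\delta)^4}\delta.
\end{equation}

Fix $v\in\Z^d$ with $\langle v,a\rangle=1$. We decompose $x\in\cO$ as $x=\eta_x\xi_x^a$ with $\xi_x=x^v$. The map $x\mapsto\eta_x$ is the restriction of an endomorphism of $\Gm^d$ with kernel $T_a$. It sends $\cO$ onto a Galois orbit $\cO'$ of points of order $E$, and each fiber has $\varphi(N)/\varphi(E)$ elements. As $x^E=\xi_x^{Ea}$, the root of unity $\xi_x^E$ has order $M$.

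For $\eta\in\cO'$ let $Q_\eta(X)=P(\eta X^a)$. This is a non-zero Laurent polynomial with at most $k$ terms and exponents $O(|a|)$. Let $P_a$ be the sum of those terms of $P(X)\overline P(X^{-1})$ whose exponent is orthogonal to $a$. Then
\begin{equation}\label{eq:Pa}
P_a(x)=\int_0^1|P(x\,\be(ta))|^2\,dt\quad\text{for }x\in\T.
\end{equation}
So for $x\in\cO$ the Hermitian norm of the coefficient vector of $Q_{\eta_x}$ is $P_a(x)^{1/2}$. We put
\[
U(x)=|P(x)|/P_a(x)^{1/2}.
\]
Note that only finitely many polynomials $P_a$ arise as $a$ varies.

We call $x\in\cO$ \emph{critical} if $Q_{\eta_x}$ has a root at distance less than $N^{-2}$ from $\xi_x$. In that case $\alpha_x$ denotes a nearest root. Let $\cC$ be the set of critical points. Distinct $N$-th roots of unity are at least $4/N$ apart. So $x\mapsto(\eta_x,\alpha_x)$ is injective on $\cC$, and $\#\cC\ll D$.

\begin{lemma}\label{lem:reduction}
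For $x\in\cC$ we have $\log^+(1/U(x))\ll\log(1/|\alpha_x-\xi_x|)$. Moreover,
\[
\tau(P,\bz,r)\le\frac12\tau(P_a,\bz,r)+\frac1{\varphi(N)}\sum_{x\in\cC}\log^+\frac1{U(x)}
+O\left(r^{1/(2k)}+\frac{(\log\delta)^4}\delta\right).
\]
\end{lemma}

\begin{proof}
{\bf Step 1: A pointwise bound.}
Let $Q=\sum_ic_iX^{n_i}$ be a polynomial with at most $k$ terms, degree at most $n\ge1$, and Hermitian norm $1$. Say $|c_1|\ge k^{-1/2}$. Suppose $z\in S^1$ has distance at least $\rho\in(0,1]$ from all roots of $Q$. Then $|Q^{(j)}(z)|\le(n/\rho)^j|Q(z)|$.

The operator $\prod_{i\ge2}(X\frac d{dX}-n_i)$ sends $Q$ to a non-zero integer multiple of $c_1X^{n_1}$. It has the form $\sum_{j<k}b_jX^j(d/dX)^j$ with $b_j\ll_kn^{k-1-j}$. Evaluating at $z$ gives $|Q(z)|\gg_k(\rho/n)^{k-1}$.

We apply this to $Q_{\eta_x}$ times a suitable monomial, with $n\ll|a|\le N$. The first assertion follows, and so does
\begin{equation}\label{eq:noncritical}
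U(x)\ge N^{-3k}\quad\text{for }x\in\cO\setminus\cC.
\end{equation}

\smallskip
{\bf Step 2: Counting small values.}
Fix $x=\bz^i\in\cO$ and write $\be(a/M)=\bz^{El}$ with $\gcd(l,M)=1$. The point $x\,\be(ja/M)$ lies in $\cO$ if and only if $i+Elj$ is coprime to $N$. This is automatic at the primes dividing $E$, and it excludes one class of $j$ modulo each other prime factor of $N$. Let $q$ be the product of these other primes. By the Chinese Remainder Theorem, the $\xi$-values on a fiber of $\cO\to\cO'$ form a rotation of $\{\be(j/M):\gcd(j,q)=1\}$.

By the upper bound sieve, Theorem~3.6~\cite{MV}, an interval of length $y\ge2$ contains $\ll y\prod_{p\mid q,\,p\le\sqrt y}(1-1/p)$ integers coprime to $q$. The prime factors of $q$ above $\log N$ change such a product by a bounded factor. So the count is $\ll y\varphi(q)/q+(\log N)^2$ for all $y>0$.

Let $t\in(0,1]$. The part of $S^1$ where $|Q_\eta|$ is less than $t$ times its Hermitian norm consists of $O(|a|)$ arcs. Its measure is $\ll_kt^{1/(k-1)}$ by Dobrowolski's Theorem~1.1~\cite{Dob}, which is also Theorem~A.2~\cite{DH}. Summing over arcs and fibers gives
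\begin{equation}\label{eq:count}
\#\{x\in\cO:U(x)<t\}\ll\varphi(N)t^{1/k}+D(\log N)^2.
\end{equation}

\smallskip
{\bf Step 3: Integration.}
We have
\[
\log^+\frac r{|P(x)|}\le\frac12\log^+\frac r{P_a(x)}+\log^+\frac{\sqrt r}{U(x)}.
\]
To sum the last term over $\cO\setminus\cC$, we integrate \eqref{eq:count} against $dt/t$. By \eqref{eq:noncritical} only $N^{-3k}\le t\le\sqrt r$ matters. The result is $\ll\varphi(N)r^{1/(2k)}+D(\log N)^3$, and we conclude by \eqref{eq:Dsmall}.
\end{proof}

\subsection{Critical points}

With $\cP$ as in Section~\ref{sec:notation}, consider the Galois stable set
\[
\cZ=\{(\eta,\alpha)\in\cO'\times\C^\times:\cP(\eta\alpha^a)=0\}.
\]
It contains $(\eta_x,\alpha_x)$ for each $x\in\cC$. The product $\prod_{\eta\in\cO'}\cP(\eta X^a)$ is non-zero and has integer coefficients. Its exponents are $O(D)$ and its Mahler measure is $O(E)$. Hence
\begin{equation}\label{eq:heights}
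\#\cZ\ll D\quad\text{and}\quad\sum_{(\eta,\alpha)\in\cZ}h(\alpha)\ll E.
\end{equation}

\begin{lemma}\label{lem:critical}
Let $\cC_0$ be the set of $x\in\cC$ such that $|\alpha_x|\ne1$ or $\alpha_x$ is a root of unity. Then
\[
\sum_{x\in\cC_0}\log\frac1{|\alpha_x-\xi_x|}\ll D\log N.
\]
\end{lemma}

\begin{proof}
We have $\alpha_x\ne\xi_x$ because $P(x)\ne0$. If $\alpha_x$ is a root of unity, its degree is $O(N)$ by \eqref{eq:heights}, so its order is $O(N^2)$. Then $|\alpha_x-\xi_x|\gg N^{-3}$, and these $x$ contribute $O(D\log N)$.

For $(\eta,\alpha)\in\cZ$ put $g(z)=\cP(\eta(\alpha e^z)^a)$. This non-zero exponential sum vanishes at $0$ to an order $j$ that is less than the number of terms of $\cP$. If $\cP=\sum_nc_nX^n$, then
\[
\beta(\eta,\alpha)=g^{(j)}(0)=\sum_nc_n\langle n,a\rangle^j\eta^n\alpha^{\langle n,a\rangle}
\]
is non-zero and has height $\ll|a|h(\alpha)+\log N$. The map $\beta$ commutes with the Galois action. We use $h(1/\beta)=h(\beta)$ on each Galois orbit in $\cZ$, and then \eqref{eq:heights}, to get
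\begin{equation}\label{eq:beta}
\sum_\cZ\log^+\frac1{|\beta|}\le\sum_\cZ h(\beta)\ll|a|E+D\log N\ll D\log N.
\end{equation}

Now take $(\eta,\alpha)=(\eta_x,\alpha_x)$ with $x$ critical and $|\alpha|\ne1$. The symmetry of $\cP$ implies $(\eta,1/\overline\alpha)\in\cZ$. So $g$ also vanishes at $z_0=-2\log|\alpha|$, and $0<|z_0|\ll|\alpha-\xi_x|<N^{-2}$. Between $0$ and $z_0$ we have $g^{(j+1)}\ll N^{j+1}$. Taylor's formula gives $|\beta|\ll N^{j+1}|z_0|$, and therefore
\[
\log\frac1{|\alpha_x-\xi_x|}\le\log^+\frac1{|\beta(\eta_x,\alpha_x)|}+O(\log N).
\]
Distinct $x$ give distinct elements of $\cZ$, so \eqref{eq:beta} completes the proof.
\end{proof}

\subsection{The essentially atoral case}

We use the following consequence of Theorem~1.5 of Bombieri, Masser, and Zannier~\cite{BMZ}; compare the proof of Lemma~8.1~\cite{DH}.

\begin{thm}[Bombieri--Masser--Zannier]\label{thm:bmz}
Let $W\subset\Gm^d$ be a subvariety over $\Qbar$ of codimension at least $2$. There is $B$ such that every $y\in W(\Qbar)$ lying in an algebraic subgroup of dimension $1$ satisfies $y^n=1$ for some $n\in\Z^d$ with $0<|n|\le B$.
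\end{thm}

\begin{propo}\label{prop:tail}
If $P$ is essentially atoral, there is $c=c(P)>0$ such that
\[
\tau(P,\bz,r)\ll r^c+\frac{(\log\delta)^4}\delta\quad\text{for all }r\in(0,1/2].
\]
\end{propo}

\begin{proof}
We first show that $\cC=\cC_0$. If $x\in\cC\setminus\cC_0$, then $y=\eta_x\alpha_x^a$ is an algebraic point of $Z(P)$ in an algebraic subgroup of dimension $1$. The Zariski closure of the algebraic points of $Z(P)$ is defined over $\Qbar$. Each of its components is a proper torsion coset or is subject to Theorem~\ref{thm:bmz}. In both cases $y^n=1$ for some $n$ with $0<|n|\ll1$. As $\alpha_x$ has infinite order, this forces $\langle n,a\rangle=0$ and $\eta_x^n=1$. Then $x^n=1$, which is impossible for large $\delta$.

Lemmas~\ref{lem:reduction} and~\ref{lem:critical} together with \eqref{eq:Dsmall} now give
\[
\tau(P,\bz,r)\le\tfrac12\tau(P_a,\bz,r)+O\bigl(r^{1/(2k)}+(\log\delta)^4/\delta\bigr).
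\]

We finish by induction on $d$. If $P_a$ is constant, as it is for $d=1$, then $\tau(P_a,\bz,r)\ll r$. Otherwise the exponents of $P_a$ span a space of dimension $d'$ with $1\le d'<d$. So $P_a=P'\circ\pi$, where $\pi:\Gm^d\to\Gm^{d'}$ is an automorphism followed by a coordinate projection. We choose $\pi$ and $P'$ in terms of $P_a$ alone, so that they come from a finite set determined by $P$.

By \eqref{eq:Pa} we have $Z(P_a)\subset Z(P)$. Hence $P_a$ is essentially atoral, and so is $P'$. Moreover, $\delta(\pi(\bz))\gg\delta$ and $\tau(P_a,\bz,r)=\tau(P',\pi(\bz),r)$. The induction hypothesis applies to $P'$ and gives the claim.
\end{proof}

\section{Roots on the unit circle}\label{sec:toral}

\subsection{A linear form in two logarithms}

The next lemma handles $\cC\setminus\cC_0$. The determinant and the zero estimate in its proof are those of~\cite{LMN}. We give the details because the roots of unity in the base field allow a choice of parameters that saves a factor $E$.

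\begin{lemma}\label{lem:twologs}
Let $C\ge1$. Let $N=EM$ be large in terms of $C$, and let $D\le N^{1/2}$ be a positive multiple of $E$. Let $\xi$ be a root of unity such that $\xi^E$ has order $M$. Suppose that $\alpha\in\Qbar^\times$ is not a root of unity and that $F=\Q(\be(1/E),\alpha)$ satisfies
\[
[F:\Q]\le CD\quad\text{and}\quad[F:\Q]h(\alpha)\le CE.
\]
Then $\log^+(1/|\alpha-\xi|)\ll_CD^2(\log N)^2$.
\end{lemma}

\begin{proof}
We multiply $\alpha$ and $\xi$ by the same $E$-th root of unity to arrange $\xi=\be(\theta)$ with $0\le\theta<1/E$. The rational number $E\theta$ has denominator $M$. With $c=\lceil200C\rceil$ we define the integers
\[
L=cD\lceil\log N\rceil,\quad S=2cL/E,\quad R=E^2S,\quad K=4c^2L,\quad n=KL.
\]
Then $RS=n$. As $N$ is large we have $8cL\le N$, and in particular $S\le M$. Consider the points
\[
(t,y)=\bigl(i/E+j\theta,\ \be(i/E)\alpha^j\bigr)\quad\text{for }0\le i<2R,\ 0\le j<2S.
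\]
They satisfy $0\le t\le4ES=2K/c\le N$ and $Nt\in\Z$. Those with $i<R$ and $j<S$ form a set $\Sigma$. On $\Sigma$ the coordinate $t$ takes $n$ values, and $y$ takes at least $ES\ge L$ values.

\smallskip
{\bf Step 1: Zero estimate.}
Suppose that $\sum_{u=1}^mG_u(t)y^{l_u}$ vanishes at all our points, where the $G_u$ are non-zero polynomials of degree less than $K$ and the $l_u\in[0,L)$ are distinct integers. By Vandermonde we can select $(t_1,y_1),\ldots,(t_m,y_m)\in\Sigma$ with $\det(y_w^{l_u})\ne0$. The polynomial $\det(G_u(t+t_w)y_w^{l_u})$ in $t$ is non-zero, as its leading coefficient shows, and has degree less than $n$. But for each $(t,y)\in\Sigma$ the matrix annihilates the vector $(y^{l_u})_u$. This produces $n$ roots, a contradiction.

So among our points there are $n$, say $(t_w,y_w)$, for which
\[
\Theta=\det\bigl((Nt_w)^uy_w^l\bigr)\ne0.
\]
The rows are indexed by the pairs $(u,l)$ with $0\le u<K$ and $0\le l<L$.

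\smallskip
{\bf Step 2: Lower bound.}
The number $\Theta$ is an integer polynomial in $\be(1/E)$ and $\alpha$. Its length is at most $n!N^{2Kn}\le N^{3Kn}$ and its degree in $\alpha$ is at most $2nLS$. By Liouville's Inequality,
\[
\log|\Theta|\ge-[F:\Q]h(\Theta)\ge-Cn(3DK\log N+2LSE)\ge-4Cn^2/c.
\]

\smallskip
{\bf Step 3: Upper bound.}
Assume $|\alpha-\xi|\le e^{-2n}$. On the disc $|t|\le2eK/c$, the entire functions $\phi_{u,l}(t)=(Nt)^u\be(lt)$ are bounded by $B=e^{40n/c}$. The entries of $\Theta$ are $\phi_{u,l}(t_w)(\alpha/\xi)^{lj}$ with $lj\le n$. Thus each is $\phi_{u,l}(t_w)$ plus an error of modulus at most $e^{-n}B$.

We expand $\Theta$ by rows into $2^n$ determinants. Take one in which $m$ rows are values of the $\phi_{u,l}$, and replace $t_w$ by $zt_w$ in these rows. Taylor expansion shows that the resulting function of $z$ vanishes at $0$ to order at least $m(m-1)/2$. Schwarz's Lemma on $|z|\le e$ bounds its value at $1$ by $n!B^ne^{-m(m-1)/2-n(n-m)}$. Hence
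\[
\log|\Theta|\le n\log(2n)+40n^2/c-n(n-1)/2.
\]
This contradicts Step 2. So $|\alpha-\xi|>e^{-2n}$, and $n\ll_CD^2(\log N)^2$.
\end{proof}

\subsection{Counting very small values}

For $X\subset\R^d$ let $X^{\rm alg}$ be the union of the connected semi-algebraic subsets of $X$ of positive dimension. We need the following case of Theorem~2~\cite{HabDef}.

\begin{thm}[Habegger]\label{thm:hab}
Let $X\subset\R^d$ be closed and definable in $\R_{\rm an}$, and let $\epsilon>0$. There are $C\ge1$ and $\vartheta\in(0,1]$ such that for all $\lambda\ge1/\vartheta$ and $N\ge1$, at most $CN^\epsilon$ rational points $t$ of multiplicative height at most $N$ satisfy
\[
\dist(t,X)<N^{-\lambda}\quad\text{and}\quad\dist(t,X^{\rm alg})\ge N^{-\vartheta\lambda}.
\]
\end{thm}

\begin{propo}\label{prop:toraltail}
Suppose that $P$ is irreducible and that the hypersurface $V=\{P=0\}$ has finite stabilizer. There is $c=c(P)>0$ such that if $D\le N^{1/2}$, then
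\[
\tau(P,\bz,r)\ll r^c+\frac{(\log\delta)^4}\delta+D^2N^{-1+\epsilon}\quad\text{for all }r\in(0,1/2].
\]
\end{propo}

\begin{proof}
For primitive $b\in\Z^d$, formula \eqref{eq:Pa} shows that $Z(P_b)=\{x\in\T:xT_b\subset V\}$. Since $T_b$ does not stabilize $V$, this set lies in a proper Zariski closed subset of $V$. So each of the finitely many polynomials $P_b$ is essentially atoral, and so is their product $\widetilde P$. In particular, Proposition~\ref{prop:tail} bounds $\tau(P_a,\bz,r)$. By Lemmas~\ref{lem:reduction} and~\ref{lem:critical}, it remains to sum $\log^+(1/U(x))$ over $\cC\setminus\cC_0$.

Let $X=\{t\in[-1,2]^d:P(\be(t))=0\}$. By Ax's Theorem~\cite{Ax}, the image under $\be$ of an analytic semi-algebraic arc is Zariski dense in a coset of positive dimension. Every point of $X^{\rm alg}$ is in the closure of such an arc contained in $X$. It follows that $\widetilde P\circ\be$ vanishes on $X^{\rm alg}$.

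Write $x\in\cO$ as $\be(t)$ with $t\in[0,1)^d$, and put $\ell(x)=\log^+(1/|P(x)|)$. Suppose $\ell(x)/\log N$ exceeds a large constant. By \eqref{eq:loj} there is a power of two $\lambda\ge1/\vartheta$ with $\lambda\asymp\ell(x)/\log N$ and $\dist(t,X)<N^{-\lambda}$. By \eqref{eq:liouville} only $O(\log N)$ values of $\lambda$ occur. We apply Theorem~\ref{thm:hab}, with $\epsilon/2$, to each of them. Apart from $O(N^{\epsilon/2}\log N)$ exceptional $x$, we find $\widetilde P(x)\ll N^{-\vartheta\lambda}$.

As $P_a\ll1$ on $\T$, every non-exceptional $x\in\cO$ therefore satisfies
\[
\log^+\frac1{U(x)}\le\ell(x)+O(1)\ll\log N+\log^+\frac{N^{-A}}{\widetilde P(x)}.
\]
Here we fix $A\ge1$ with $A\,c(\widetilde P)\ge1$. By Proposition~\ref{prop:tail}, the sum over the non-exceptional $x\in\cC$ is $\ll D\log N+\varphi(N)(\log\delta)^4/\delta$.

For an exceptional $x\in\cC\setminus\cC_0$ we apply Lemma~\ref{lem:twologs} to $\xi_x$ and $\alpha_x$. Its hypotheses follow from \eqref{eq:heights}, since $(\eta_x,\alpha_x)$ has $[F:\Q]$ conjugates in $\cZ$. By the first part of Lemma~\ref{lem:reduction}, these $x$ contribute $O(N^{\epsilon/2}D^2(\log N)^3)$ in total. We divide by $\varphi(N)$ to conclude.
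\end{proof}

\section{Endgame}\label{sec:end}

Observe that $\Delta(PP',\bz)=\Delta(P,\bz)+\Delta(P',\bz)$. Below we take $r=\delta^{-A}$. The constant $A\ge1$ is chosen so large that the powers of $r$ in \eqref{eq:split} and in Propositions~\ref{prop:tail} and~\ref{prop:toraltail} are at most $1/\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that no component of $P=0$ is a torsion coset. Then the Zariski closure of $Z(P)$ has codimension at least $2$. As $\T$ is totally real in $\Gm^d$, we get $\dim Z(P)\le d-2$. The bound in (ii) follows from \eqref{eq:split} and Propositions~\ref{prop:trunc} and~\ref{prop:tail}.

In general, $P$ is the product of such a polynomial and factors $X^v-\rho$, with $v$ primitive and $\rho$ a root of unity. Let $n=\ord(\bz^v)\ge\delta/|v|$, and let $\Phi_n$ be the cyclotomic polynomial. Then
\[
\Delta(X^v-\rho,\bz)=\frac{\log|\Phi_n(\rho)|}{\varphi(n)}.
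\]
Let $X$ tend to $\rho$ in $\Phi_n(X)=\prod_{j\mid n}(X^j-1)^{\mu(n/j)}$. As $\Phi_n(\rho)\ne0$, the powers of $X-\rho$ cancel. What remains of $|X^j-1|$ is $j$ if $\rho^j=1$, and $|\rho^j-1|\asymp1$ otherwise. So $\log|\Phi_n(\rho)|\ll2^{\omega(n)}\log n$. Part (i) follows from $\omega(n)\le(1+o(1))\log n/\log\log n$ and $\varphi(n)\gg n/\log n$.

If $P$ has rational coefficients, these factors combine into polynomials $\Phi_j(X^v)$. For $n>j$, the resultant of $\Phi_j$ and $\Phi_n$ has modulus $1$ or $p^{\varphi(j)}$ with $p$ a prime dividing $n$, see~\cite{Apostol}. So each $\Phi_j(X^v)$ contributes $O((\log\delta)^2/\delta)$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toral}]
If $D>N^{1/2}$, the claim follows from \eqref{eq:liouville}. Otherwise we may assume that $P$ is irreducible. If the stabilizer is finite, we combine \eqref{eq:split} with Propositions~\ref{prop:trunc} and~\ref{prop:toraltail}. This includes the case $d=1$, where $D=1$ and $\delta=N$.

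If $d=2$ and the stabilizer is infinite, then $P$ is a monomial times $X^v-b$, with $v$ primitive and $b\in\Qbar^\times$. We apply the case $d=1$ to $\bz^v$, whose order is at least $\delta/|v|$.
\end{proof}

For subgroups we need a theorem of Bourgain~\cite{Bourgain}. For each $\epsilon>0$ there is $\gamma>0$ such that
\[
\Bigl|\sum_{\sigma\in H}\be(b\sigma/q)\Bigr|\ll_\epsilon q^{-\gamma}\#H
\]
for all moduli $q$, all $b$ coprime to $q$, and all subgroups $H\subset(\Z/q\Z)^\times$ with $\#H>q^\epsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $\nu$ be the uniform probability measure on the $G$-orbit of $\bz$. If $0<|n|\le\delta^{\epsilon/2}$, then $q=\ord(\bz^n)\ge\delta^{1-\epsilon/2}$. The image of $G$ in $(\Z/q\Z)^\times$ has index at most $\delta^{1-\epsilon}\le q^{1-\epsilon/2}$, so it has more than $q^{\epsilon/4}$ elements. By Bourgain's Theorem, $|\widehat\nu(n)|$ is bounded by a fixed negative power of $\delta$.

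We use \eqref{eq:fejer} with $L$ a small power of $\delta$, and then \eqref{eq:haar}. This gives $\kappa_1\in(0,1)$ such that, with $s=\delta^{-\kappa_1}$, both $\int f_s\,d\nu$ and $\int f_{2s}\,d\nu$ equal $m(P)+O(s^{c_0})$.

The function $f_s-f_r$ takes values in $[0,\log(1/r)]$. It vanishes unless $|P|<s$, and there $f_{2s}-f_s=\log2$. Hence
\[
0\le\int(f_s-f_r)\,d\nu\ll\log\delta\int(f_{2s}-f_s)\,d\nu\ll s^{c_0}\log\delta.
\]
Finally, $\nu\le\delta^{1-\epsilon}\nu_\bz$, so Proposition~\ref{prop:tail} gives
\[
0\le\int(f_r-\log|P|)\,d\nu\le\delta^{1-\epsilon}\tau(P,\bz,r)\ll\delta^{-\epsilon}(\log\delta)^4.\qedhere
\]
\end{proof}

\appendix
\section{Two extremal examples}

We prove Theorem~\ref{thm:sharp}. In both parts $\bz=\be(1/n,1/p_2,\ldots,1/p_d)$ with distinct primes $p_i>n$. Then $\delta(\bz)=n$, and the Galois orbit of $\bz$ is the product of the orbits of its coordinates.

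\begin{proof}[Proof of part (i)]
As in~\cite{Vaughan}, let $n$ be the product of the primes $p\le y$ with $p\equiv\pm2\pmod5$. A divisor $j$ of $n$ is $\pm1$ modulo $5$ precisely when $\mu(j)=1$. Therefore
\[
\varphi(n)|\Delta(P,\bz)|=\Bigl|\sum_{j\mid n}\mu(j)\log|\be(j/5)-1|\Bigr|=2^{\omega(n)-1}\log\frac{1+\sqrt5}2.
\]
The Prime Number Theorem in progressions gives $\omega(n)\sim\log n/\log\log n$ as $y\to\infty$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $k>2/\kappa$ be a multiple of $4$ and put $s=1/k$. For an integer $B$ that is large in terms of $k$ we take
\[
P=B(X_2-1)^k-X_1-X_1^{-1}.
\]
At a zero $x\in\T$ the number $(x_2-1)^k$ is real, so $x_2^k=1$. It also has modulus at most $2/B$, so $x_2=1$ and $x_1=\pm\sqrt{-1}$. Thus $P$ is essentially atoral and has no torsion coset component.

Let $g(t)$ be the Mahler measure of $P(\be(t),X_2)$, less $\log B$. Put $\rho=|2\cos(2\pi t)/B|^s$. The roots in $X_2$ are $1+\rho w$, where $w^k=\pm1$ is the sign of $\cos2\pi t$. For small $\rho>0$, such a root is outside the unit circle exactly when $\operatorname{Re}w\ge0$. By Jensen's formula $g(t)=F_\pm(\rho)$, where
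\[
F_\pm(\rho)=\sum_{w^k=\pm1,\ \operatorname{Re}w\ge0}\log|1+\rho w|.
\]
These functions are analytic near $0$ and vanish there. Their derivatives at $0$ are $F_+'(0)=\cot(\pi/k)$ and $F_-'(0)=1/\sin(\pi/k)$.

So $g$ is even, and it is smooth on $\R/\Z$ away from $\pm1/4$. On either side of $1/4$ it is a convergent power series in $|t-1/4|^s$ without constant term. The first coefficients, $c_+$ on the left and $c_-$ on the right, are different. The expansion of Fourier integrals with algebraic singularities, Section~2.8~\cite{Erdelyi}, gives for $j\ge1$
\[
\widehat g(j)=\left(b_1\cos\frac{\pi j}2+b_2\sin\frac{\pi j}2\right)j^{-1-s}+O(j^{-1-2s}).
\]
Here $b_1$ is a constant and
\[
b_2=2\Gamma(1+s)(2\pi)^{-1-s}\cos(\pi s/2)(c_+-c_-)\ne0.
\]

Let $\chi$ be the non-trivial character modulo $4$. For odd $j$ we obtain
\[
S(j)=\sum_{i=1}^j\bigl(g(i/j)-\widehat g(0)\bigr)=2j\sum_{l\ge1}\widehat g(lj)=(b_3+b_4\chi(j))j^{-s}+O(j^{-2s}),
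\]
with a constant $b_3$ and with $b_4=2b_2L(1+s,\chi)\ne0$.

Now let $n$ be the product of the primes $p\le y$ with $p\equiv3\pmod4$. Then $\chi(j)=\mu(j)$ for $j\mid n$. As $n$ is odd, no $P(\be(i/n),X_2)$ vanishes on the unit circle. So as $p_2\to\infty$, the quantity $\varphi(n)\Delta(P,\bz)$ tends to
\[
\sum_{j\mid n}\mu(n/j)S(j)=\mu(n)b_4\prod_{p\mid n}(1+p^{-s})+O\Bigl(\prod_{p\mid n}(1+p^{-2s})\Bigr).
\]
The logarithms of the two products have order of magnitude $y^{1-s}/\log y$ and $y^{1-2s}/\log y$, while $\log n\asymp y$. Taking $y$ large, and then $p_2$ large, we find
\[
|\Delta(P,\bz)|\ge\frac1n\exp\left((\log n)^{1-2s}\right).
\]
This suffices because $2s<\kappa$ and $\delta(\bz)=n$.
\end{proof}

\end{document}
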